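\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mi}{\widetilde M}
\newcommand{\wwp}{\widetilde\Phi}
\newcommand{\fns}{\widetilde{\mathcal F}^s}
\newcommand{\fnu}{\widetilde{\mathcal F}^u}
\newcommand{\oo}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}

\begin{document}

\begin{center}
{\bf A SHORT PROOF of the BRANCHING THEOREM}\\
{\bf for ANOSOV FLOWS of $3$-MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

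This article gives a short proof of Fenley's description \cite{Fe3} of the
non Hausdorff points in the leaf spaces of a $3$-dimensional Anosov flow.
Such leaves are periodic and fall into finitely many orbits of the
fundamental group. Those which are not separated from one another are
invariant under a common covering translation and are joined by finite
chains of lozenges. We assume neither transitivity nor any orientability.
The proof rests on one use of the pigeonhole principle and one comparison of
two intervals.

\medskip

The study of Anosov flows through their lifted foliations goes back to
Verjovsky \cite{Ve}. In dimension $3$, Barbot \cite{Ba} and Fenley \cite{Fe1}
showed that the lifted flow has a plane as its orbit space, and they
described this plane when the leaf spaces are Hausdorff. The examples of
Franks and Williams \cite{FW} and of Bonatti and Langevin \cite{BL} have non
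Hausdorff leaf spaces. The theorems below, all due to Fenley, describe what
happens in that case. We keep their letters from the 1994 version of
\cite{Fe3}.

Throughout, $\Phi$ is an Anosov flow on a closed connected $3$-manifold $M$,
and $\fns,\fnu$ are the lifts of its weak stable and unstable foliations to
the universal cover $\mi$. Two distinct leaves of $\fns$ are a
\emph{branching pair} if they have no disjoint neighborhoods in the leaf
space, and each of them is then a \emph{branching leaf}. A leaf is
\emph{periodic} if its stabilizer in $\pi_1(M)$ is non trivial. Reversing the
flow turns each statement about $\fns$ into one about $\fnu$.

\begin{thmA}
Every branching leaf of $\fns$ is periodic.
\end{thmA}

A leaf may branch on either of its two sides. As in the proofs of \cite{Fe3},
the sides are treated one at a time. The leaves not separated from $F$ on a
given side, together with $F$, form a set $\EE$. It is totally ordered by the
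position of the unstable leaves which cross its members.

\begin{thmB}
The ordered set $\EE$ is either finite or isomorphic to $\mathbf Z$. Any two
of its leaves have finitely many others between them, and their periodic
orbits are joined by a chain of an even number of lozenges, all crossed by
one stable leaf.
\end{thmB}

The main step towards Theorem B is the following.

\begin{thmC}
If $F,L$ is a branching pair of $\fns$, then every covering translation which
preserves $F$ and the transverse orientations of $\fns,\fnu$ also preserves
$L$.
\end{thmC}

One also needs a finiteness statement, to exclude the order type of a half
line.

\begin{thmE}
The branching leaves of $\fns$ lie in finitely many orbits of $\pi_1(M)$.
Hence they are the lifts of the stable leaves of finitely many closed orbits
of $\Phi$.
\end{thmE}

In \cite{Fe3}, Theorem A is proved by constructing perfect fits and showing,
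in two cases, that nearby translates of them are incompatible. Theorem C is
obtained from configurations of lozenges. Its proof uses two earlier
theorems: that orbits invariant under one covering translation are joined by
a chain of lozenges \cite{Fe2}, and that indivisible closed orbits of an
orientable flow are indivisible in $\pi_1(M)$. Theorem E is then deduced from
Theorem C by a second perturbation argument.

Later treatments work with group actions on planes and also allow singular
foliations, which we do not consider. Barthelm\'e, Bonatti and Mann
\cite[Section 2]{BBM} take the conclusion of Theorem A as an axiom. They
deduce a form of Theorem C by what they describe as Fenley's proof with some
simplifications. The book \cite{BM} uses the framework of Anosov-like actions
as well, and treats non separated leaves after the theory of perfect fits and
lozenges. Iakovoglou \cite{Ia} proves the periodicity axiom for actions
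preserving a strong Markovian family, the planar counterpart of a Markov
partition.

The proof given here uses no closing lemma, no Markov partition and neither
of the two earlier theorems just mentioned. Perfect fits and lozenges occur
only in the final conclusion. There are two steps.

\begin{enumerate}
\item Given unstable leaves $U,V$, climb along $U$ through the stable leaves
which also meet $V$, and let $\tau(U,V)$ be the first one which does not.
Compactness of $M$ provides finitely many orbits of pairs $(U,V)$ such that,
for suitable orientations, each branching leaf is the value of $\tau$ on
infinitely many of these pairs. Theorems A and E follow together.
\item For $F\in\EE$, let $A_F$ be the interval of stable leaves crossing the
periodic unstable half leaf on the branching side of $F$. If a covering
translation as in Theorem C moves $L$, then $A_F\subsetneq A_L$. The opposite
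inclusion follows by symmetry, and this contradiction proves Theorem C.
\end{enumerate}

\noindent
Theorem B is then read off from the fixed points of a homeomorphism of a
compact arc.

Several ideas are inherited. From \cite{Fe3} come the sets of leaves crossing
a given leaf, the device of flowing backwards in an unstable leaf which
bounds such a set, the plan of iterating towards an invariant leaf and then
exchanging $F$ and $L$, and the use of Theorem E in Theorem B. The pigeonhole
step is the classical one which makes the sides of a Markov partition
periodic; see \cite[Section 3]{Ia}. Finite families of overlapping rectangles,
similar to the family in Lemma \ref{pairs}, are used by Mann and Taylor
\cite{MT}. The simplification consists in applying the count directly to the
map $\tau$, and in replacing the configurations of lozenges by the inclusion
$A_F\subsetneq A_L$.

Section 2 lists the standard facts that we use and fixes notation. Theorems A
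and E are proved in Section 3, and Theorems C and B in Section 4. The further
results of \cite{Fe3}, on suspensions, tori, limit sets and examples, are not
revisited.

\section{Background}

Let $\wwp$ be the lifted flow and $\oo$ its orbit space. Give $\mi$ a metric
lifted from $M$. We use only the following basic facts, none of which concerns
branching; see \cite{An,Ba,Fe1} and \cite[Chapter 1]{BM}.

\begin{itemize}
\item[(F1)] The space $\oo$ is a plane, and $\fns,\fnu$ project to transverse
foliations of $\oo$ which are invariant under $\pi_1(M)$. Each leaf is a
properly embedded line, so it separates $\oo$. A stable and an unstable leaf
meet in at most one point.
\item[(F2)] The stabilizer of a periodic leaf is infinite cyclic and fixes a
point of the leaf in $\oo$, called its \emph{periodic point}. If $g\ne1$
fixes $x\in\oo$, then one of $g,g^{-1}$ contracts the stable leaf of $x$ and
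the other contracts the unstable leaf of $x$. Here \emph{contracts} means that
all forward orbits in the leaf converge to $x$.
\item[(F3)] The strong stable foliation of $\mi$ is tangent to a continuous
line field transverse to $\fnu$, and is invariant under $\wwp$ and
$\pi_1(M)$. Each of its leaves projects homeomorphically onto a stable leaf
of $\oo$. If $\sigma$ is a non degenerate strong stable arc, then the length
of $\wwp_t(\sigma)$ tends to infinity as $t\to-\infty$.
\end{itemize}

We use the same letter for a leaf in $\mi$ and for its image in $\oo$. Choose
transverse orientations of both foliations. Picture stable leaves as
horizontal, with positive side above, and unstable leaves as vertical, with
positive side to the right. Let $\Gamma\subset\pi_1(M)$ be the subgroup which
preserves both orientations. It has index at most $4$ and does not depend on
the choice.

For a leaf $X$ of either foliation put
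\[
J(X)=\{\text{leaves of the other foliation which meet }X\}.
\]
This is an open subset of the corresponding leaf space, and intersection with
$X$ identifies it homeomorphically with the line $X$. For $Y,Y'\in J(X)$
write $Y<Y'$ if $Y$ is on the negative side of $Y'$. This is the order along
$X$, although its definition does not mention $X$. Any leaf between $Y$ and
$Y'$ in $J(X)$ separates them in $\oo$, so it meets every leaf $X'$ which
meets both. Therefore the intervals $[Y,Y']$ and $(Y,Y')$ do not depend on
$X$, and
\begin{equation}\label{convex}
J(X)\cap J(X')\ \text{ is an open interval, possibly empty, in both $J(X)$
and $J(X')$.}\tag{$*$}
\end{equation}

\begin{definition}
A \emph{tail} of a stable leaf $F$ is an interval $(E,F)$ with $E<F$. Let
$\EE(F)$ be the set of stable leaves which have a tail in common with $F$.
Let $\II(F)$ be the set of unstable leaves $W$ such that $J(W)$ contains a
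tail of $F$.
\end{definition}

By \eqref{convex}, any two tails of $F$ contain a third. If $T$ is a common
tail of $F$ and $L$, then so is each terminal segment $\{E'\in T:E'>E\}$,
$E\in T$, and every tail of $F$ or $L$ contains one of these segments. So
having a common tail is an equivalence relation, and $\II(F)$ depends only on
the class $\EE(F)$.

Leaves with a common tail are not separated. Conversely, let $F,L$ be a
branching pair, and take $U\in J(F)$ and $V\in J(L)$. Some sequence in the
interval $J(U)\cap J(V)$ converges to both $F$ and $L$. Neither limit belongs
to this interval, since $J(U)$ and $J(V)$ are Hausdorff. Hence the sequence
tends to one end of the interval, and the endpoint at that end is $F$ in
$J(U)$ and $L$ in $J(V)$. After reversing the transverse orientation of
$\fns$ if necessary, it is the upper end, and $L\in\EE(F)$. Thus, for the two
choices of orientation, the classes $\EE(F)$ are the sets $\EE$ of the
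introduction.

\begin{lemma}\label{order}
Let $\EE=\EE(F)$ and $\II=\II(F)$.
\begin{itemize}
\item[(a)] Any finite subset of $\II$ lies in some $J(E)$, so $\II$ is
totally ordered. If $U<V$ are in $\II$, then $\II$ contains the compact arc
$[U,V]$.
\item[(b)] The sets $J(D)$, $D\in\EE$, are pairwise disjoint open intervals
of $\II$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For finitely many leaves of $\II$ there is a tail $T$ each of whose
members meets them all. If $U,V$ are among these leaves, then
$[U,V]\subset J(E)$ for every $E\in T$, so $[U,V]\subset\II$.

(b) If $W$ meets $D\in\EE$, then $J(W)$ contains all small tails of $D$, so
$W\in\II$. These tails have only one upper endpoint in the line $J(W)$, so
$W$ meets no other leaf of $\EE$. Finally $J(D)$ is an interval of $\II$ by
(a) and \eqref{convex}.
\end{proof}

For $D,D'\in\EE$ write $D\prec D'$ if $J(D)$ is to the left of $J(D')$ in
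$\II$. This is the order in Theorem B. An element of $\Gamma$ which sends
some leaf of $\EE$ into $\EE$ preserves $\EE$, $\II$ and their orders.

\section{Periodicity and finiteness of branching leaves}

The following lemma is the only place where we use the metric.

\begin{lemma}\label{pairs}
There is a set $\PP$ of ordered pairs of unstable leaves, consisting of
finitely many $\Gamma$-orbits, with the following property. Whenever $U<W<V$
meet a common stable leaf, there are infinitely many $(U',V')\in\PP$ with
$U'\in(U,W)$ and $V'\in(W,V)$.
\end{lemma}

\begin{proof}
For $x\in\mi$, let $\sigma_-(x)$ and $\sigma_+(x)$ be the open strong stable
arcs of length $1$ which start at $x$ and go left and right respectively. Say
that a pair $(U',V')$ \emph{brackets} $x$ if $U'$ crosses $\sigma_-(x)$ and
$V'$ crosses $\sigma_+(x)$. This relation is $\Gamma$-invariant, and every
point is bracketed by some pair. By transversality, the points bracketed by a
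given pair form an open set. Since $\mi/\Gamma$ is compact, finitely many
$\Gamma$-orbits of pairs suffice to bracket every point. Let $\PP$ be their
union.

Suppose that $U<W<V$ meet the stable leaf $E$, and take $p\in W\cap E$ in
$\mi$. By (F3) there are strong stable arcs from $p$ to $U$ and from $p$ to
$V$. For $t$ sufficiently negative, their images under $\wwp_t$ are both
longer than $1$. These images still run from $W$ to $U$ and to $V$. So a pair
$(U',V')\in\PP$ which brackets $\wwp_t(p)$ has $U'\in(U,W)$ and
$V'\in(W,V)$. Repeating the argument with $U'<W<V'$, and so on, gives
infinitely many pairs.
\end{proof}

\begin{theorem}[Theorems A and E]\label{periodic}
Every branching leaf of $\fns$ is preserved by a non trivial element of
$\Gamma$, and the branching leaves lie in finitely many $\Gamma$-orbits.
\end{theorem}

\begin{proof}
For at least one of the four choices of transverse orientations, a given
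branching leaf $F$ satisfies $F\prec L$ for some $L\in\EE(F)$. It is therefore
enough to fix the orientations and consider only such leaves $F$.

For unstable leaves $U',V'$ define
\[
\tau(U',V')=\text{the upper endpoint of }J(U')\cap J(V')
\text{ in the line }J(U'),
\]
whenever this interval is non empty and bounded above in $J(U')$. The
partially defined map $\tau$ is $\Gamma$-equivariant.

Take $U\in J(F)$ and $V\in J(L)$. By Lemma \ref{order} we have
$[U,V]\subset\II(F)$, and $J(F)\cap[U,V]=[U,W)$ for some $W$ with $U<W<V$.
Let $U'\in(U,W)$ and $V'\in(W,V)$. Both leaves are in $\II(F)$, so
$J(U')\cap J(V')$ contains a tail of $F$. Moreover $F$ meets $U'$ and does
not meet $V'$. Hence
\[
\tau(U',V')=F .
\]
By Lemma \ref{pairs}, $F=\tau(P)$ for infinitely many $P\in\PP$. In
particular $F$ belongs to $\tau(\PP)$, which is a finite union of
$\Gamma$-orbits. Also, two of these infinitely many pairs lie in the same
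orbit, say $P$ and $gP$ with $1\ne g\in\Gamma$. Then
$gF=g\tau(P)=\tau(gP)=F$.
\end{proof}

\section{Structure of the set of non separated leaves}

Fix a class $\EE$ with more than one leaf, and let $\II$ be the associated
set of unstable leaves. For $F\in\EE$, the stabilizer $\Gamma_F$ of $F$ in
$\Gamma$ is infinite cyclic, by Theorem \ref{periodic} and (F2). Let $U_F$ be
the unstable leaf through the periodic point of $F$, and put
\[
A_F=\{E\in J(U_F): E<F\}.
\]
Both $U_F$ and $A_F$ are invariant under $\Gamma_F$. The terminal segments of
$A_F$ are tails of $F$.

\begin{lemma}\label{half}
Let $F\in\EE$ and $1\neq g\in\Gamma_F$. Suppose that $Y\in\II$ and $gY=Y$,
and let $S$ be the stable leaf through the periodic point of $Y$. Then $A_F$
is one of the two components of $J(Y)-\{S\}$. It is the lower one if and only
if $S\in\EE$.
\end{lemma}

\begin{proof}
By (F2), every leaf of $A_F$ converges to $F$ under iteration of $g$ or of
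$g^{-1}$. The set $J(Y)$ is $g$-invariant and contains a tail of $F$, so it
contains $A_F$. Thus $A_F$ is a non empty $g$-invariant interval of $J(Y)$
without fixed points. By (F2) applied to $Y$, the only such intervals are the
two components of $J(Y)-\{S\}$. The small tails of $S$ are the terminal
segments of the lower component, and the small tails of $F$ are those of
$A_F$. This gives the last assertion.
\end{proof}

\begin{theorem}[Theorem C]\label{common}
If $F,L\in\EE$, then $\Gamma_F=\Gamma_L$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{strict}
\text{if some $g\in\Gamma_F$ has $gL\ne L$, then $A_F\subsetneq A_L$.}
\tag{$**$}
\end{equation}
Let $K\subset\II$ be the compact arc with endpoints $U_F$ and $U_L$. The
element $g$ fixes $U_F$ and preserves the order of $\II$. After replacing $g$
by $g^{-1}$ if necessary, we have $gK\subset K$. The sequence $g^nU_L$,
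$n\ge0$, is then monotone in $K$, and converges to a leaf $Y\in K$ with
$gY=Y$. Let $S$ be the stable leaf through the periodic point of $Y$, so that
$gS=S$. The set $J(S)$ is a $g$-invariant neighborhood of $Y$. It contains
$g^nU_L$ for large $n$, and hence it contains $U_L$.

So $S$ meets $U_L$, and $S\ne L$ because $g$ moves $L$. The only leaf of
$\EE$ which meets $U_L$ is $L$, so $S\notin\EE$. By Lemma \ref{half},
\[
A_F=\{E\in J(Y):E>S\}.
\]
Choose a common tail $T$ of $F$ and $L$ which is a terminal segment of both
$A_F$ and $A_L$. The interval $J(Y)\cap J(U_L)$ contains $S$ and $T$, so it
contains all of $\{S\}\cup A_F$. Each leaf of $\{S\}\cup A_F$ lies below some
leaf of $T$, and hence below $L$ in $J(U_L)$. Thus $\{S\}\cup A_F\subset A_L$,
which proves \eqref{strict}.

Now suppose that $g\in\Gamma_F$ moves $L$. Since $g$ preserves the total
order of $\EE$, every non zero power of $g$ moves $L$. As $\Gamma_F$ is
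infinite cyclic, this forces $\Gamma_F\cap\Gamma_L=\{1\}$. So a generator of
$\Gamma_L$ moves $F$. Two applications of \eqref{strict} give
$A_F\subsetneq A_L\subsetneq A_F$, which is absurd. Hence
$\Gamma_F\subset\Gamma_L$, and equality holds by symmetry.
\end{proof}

It remains to prove Theorem B. Each point of $\oo$ cuts its unstable leaf
into an upper and a lower open half leaf, and its stable leaf into a left and
a right open half leaf.

\begin{definition}
Two points of $\oo$ are the \emph{corners of a lozenge} if there are an
interval $A$ of stable leaves and an interval $B$ of unstable leaves such
that:
\begin{itemize}
\item[(i)] $A$ is the set of leaves crossing the lower half leaf at one of
the points, and also the set of leaves crossing the upper half leaf at the
other;
\item[(ii)] $B$ is the set of leaves crossing the right half leaf at one of
the points, and also the set of leaves crossing the left half leaf at the
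other;
\item[(iii)] every leaf of $A$ meets every leaf of $B$.
\end{itemize}
The \emph{lozenge} is the set of intersection points in (iii), written
$A\times B$. A \emph{chain} is a finite sequence of lozenges in which
consecutive ones share a corner.
\end{definition}

Together with its corners and the four half leaves, a lozenge is a product
rectangle with two opposite vertices removed. At each missing vertex two sides
form a perfect fit, which is how the definition is phrased in \cite{Fe3}.

\begin{theorem}\label{chain}
Let $F\prec L$ in $\EE$. The periodic points of $F$ and $L$ are joined by a
chain of lozenges with successive corners $y_0,y_1,\dots,y_{2k}$, all fixed
by $\Gamma_F$. Every leaf of $A_F$ crosses all of these lozenges. The leaves
$D\in\EE$ with $F\preceq D\preceq L$ are exactly the stable leaves of
$y_0,y_2,\dots,y_{2k}$.
\end{theorem}

\begin{proof}
Let $g$ be the generator of $\Gamma_F$ which moves the leaves of $A_F$
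upwards. By Theorem \ref{common}, it preserves $D$ and $U_D$ for every
$D\in\EE$. In particular it acts on the compact arc $K=[U_F,U_L]$. Suppose
that $g$ fixes $Y\in K$, and let $S$ be the stable leaf through the periodic
point of $Y$. By (F2), the whole neighborhood $J(S)$ of $Y$ is attracted to
$Y$ by $g$ or by $g^{-1}$. So the fixed points of $g$ in $K$ form a closed
discrete set, hence a finite one,
\[
U_F=Y_0<Y_1<\dots<Y_m=U_L,
\]
and they are alternately attracting and repelling. Let $y_i$ be the periodic
point of $Y_i$, and $S_i$ its stable leaf. By Lemma \ref{half}, the choice of
$g$ and (F2),
\begin{align*}
S_i\in\EE
&\iff A_F\text{ is the lower component of }J(Y_i)-\{S_i\}\\
&\iff g\text{ contracts the leaf }Y_i\\
&\iff g^{-1}\text{ contracts the leaf }S_i\\
&\iff Y_i\text{ is a repelling fixed point in }K .
\end{align*}
Since $S_0=F$ and $S_m=L$, it follows that $m$ is even, and that $S_i\in\EE$
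exactly when $i$ is even. If $F\preceq D\preceq L$, then $U_D$ is one of the
$Y_i$, so $D$ is one of the $S_i$.

Put $B_i=(Y_{i-1},Y_i)$ for $1\le i\le m$. We check that $A_F\times B_i$ is a
lozenge with corners $y_{i-1},y_i$. Condition (i) follows from Lemma
\ref{half} and the alternation just found. For (ii), take a small interval
$(Y_{i-1},Z)$ contained in $B_i\cap J(S_{i-1})$, and form the union of its
translates by the powers of $g$. This union equals $B_i$, because $g$ has no
fixed point in $B_i$. By (F2) it also equals the part of $J(S_{i-1})$ to the
right of $Y_{i-1}$. In the same way, $B_i$ is the part of $J(S_i)$ to the left
of $Y_i$. Finally, each leaf of $A_F$ meets $Y_{i-1}$ and $Y_i$, and hence
every leaf between them. This is (iii).
\end{proof}

\begin{corollary}\label{integers}
If $\EE$ is infinite, then it is order isomorphic to $\mathbf Z$.
\end{corollary}

\begin{proof}
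By Theorem \ref{chain}, there are finitely many elements between any two
elements of $\EE$. So $\EE$ is order isomorphic to $\mathbf Z$, $\mathbf N$ or
$-\mathbf N$. By Theorem \ref{periodic}, some $f\in\Gamma$ sends a leaf of
$\EE$ to a different leaf of $\EE$. Then $f$ induces a non trivial order
automorphism of $\EE$, and neither $\mathbf N$ nor $-\mathbf N$ has one.
\end{proof}

Theorem \ref{chain} and Corollary \ref{integers} together give Theorem B.

\end{document}
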